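# Optimal number of measurement settings for Threshold Quantum State Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold quantum state tomography measures the diagonal of a density matrix first and uses it to decide which coherences to probe. If $k$ basis states are populated, existing protocols can call for order $k^2$ further measurement settings. Here we prove that an explicit list of at most $k^{\log_2 3}\approx k^{1.585}$ local Pauli settings, the diagonal included, determines the state exactly, whatever its rank and the number of qubits. The exponent is optimal. When $k$ is a power of two, no protocol based on local projective measurements without feed-forward can save even one setting in the worst case. We also find the exact optimum for every support closed under loss of excitations. In particular, three settings determine any state with at most one excitation, and thirteen any state with at most two. Finally, we bound the error caused by finite statistics and by discarded populations.

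## I. Introduction

Reconstructing a density matrix is the most complete way to check a quantum device, and also one of the most expensive. For $n$ qubits, quantum state tomography (QST) must estimate $4^n-1$ parameters [1], which takes $3^n$ settings when each qubit is measured in its own basis. Compressed sensing lowers the cost for states of low rank [2].

Threshold QST (tQST) exploits the sparsity revealed by the diagonal [3]. Caruccio *et al.* verified it on a reconfigurable photonic circuit with up to four qubits [4], and it has since been applied to frequency-bin qudits [5]. On the platform of Ref. [4], all projectors of a basis are recorded together, so the resource to be saved is the number of settings. For a four-qubit GHZ state, thresholding shortened the acquisition from about 40.5 to 7.5 hours. These experiments leave open how far the saving can go.

With $k$ populated basis states, tQST selects up to $k^2$ projectors. Enhanced compressive tQST [6] assigns two settings to each selected coherence and prunes the list. The count remains $O(k^2)$, it equals $n(n-1)$ for the W state, and the selected settings are not guaranteed to determine the state. Other methods for selected or sparse entries use entangling gates [7,8]. Lee, Jiang and Sharma [9] learn sparse states from polynomially many copies with single-qubit measurements, but estimate each entry separately with randomly drawn settings. To our knowledge, no subquadratic bound on the number of local settings was known for arbitrary supports.

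In this work we show that the worst-case number of settings is $\Theta(k^{\log_2 3})$. The gain comes from choosing settings for the populated set as a whole, so that each one serves many coherences. All results are analytical.

The paper is organized as follows. Section II defines the problem and Section III constructs the settings. Section IV proves that they suffice and that their number is optimal, and then treats examples and errors. Section V gives our conclusions.

## II. Theoretical Background

We identify a string $x\in\{0,1\}^n$ with the set of qubits on which it equals 1. We write $\oplus$ for bitwise addition and set $\gamma=\log_2 3$. A *setting* is a choice of one orthonormal basis per qubit, with all outcomes recorded.

After the diagonal is measured, a threshold $t$ retains the elements with $\sqrt{\rho_{xx}\rho_{yy}}\ge t$ [3]. Let $S$ be the set of strings that occur in retained elements, and define

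$$k=|S|,\qquad \eta=\sum_{x\notin S}\rho_{xx}.$$

We reconstruct the whole block $S\times S$, which contains every retained element. Until Section IV D we assume exact probabilities and $\eta=0$. Positivity then forces $\rho$ to vanish outside this block.

Let $\nu(S)$ be the smallest number of settings that, added to the diagonal, distinguish all states supported on $S$. Since the diagonal itself verifies the support, these data single out $\rho$ among *all* $n$-qubit states.

Define $\chi_b(x)=(-1)^{|b\cap x|}$ and $\hat g(b)=\sum_x\chi_b(x)g(x)$. Let $X^a$ and $Z^b$ be the products of Pauli operators on the qubits in $a$ and $b$. We use the familiar identity (see, e.g., Ref. [9])

$$m(a,b):=\operatorname{Tr}(\rho X^aZ^b)=\sum_x\chi_b(x)\,\rho_{x,x\oplus a}. \tag{1}$$

Thus the coherences with a given *flip set* $a$ form a function of $x$, and Pauli correlators are its Fourier coefficients. This function is supported on $T_a=S\cap(S\oplus a)$.

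## III. Measurement scheme

For $c\subseteq b$, let $(b,c)$ denote the setting that measures $Y$ on $c$, $Z$ on $b\setminus c$, and $X$ on every other qubit. Up to a known phase, $X^aZ^b$ acts as $Y$ on $a\cap b$, as $Z$ on $b\setminus a$, and as $X$ on $a\setminus b$. Hence the setting $(b,a\cap b)$ yields $m(a,b)$.

It follows that **the $2^{|b|}$ settings attached to one set $b$ give $m(a,b)$ for all flip sets $a$ at once.** We therefore need a family of small sets $b$ whose characters span all functions on $S$.

Order the sets $b$ by the integer $\sum_{j\in b}2^j$. Keep $b$ if $\chi_b$, restricted to $S$, is not a linear combination of earlier characters. Call the kept family $D$. It corresponds to the standard monomials of $S$, known from Gröbner bases and order shattering [10]. A family is *down-closed* if it contains all subsets of each of its members.

**Lemma 1.** *The characters $\chi_b$ with $b\in D$ are a basis of the functions on $S$. The family $D$ is down-closed, and*

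$$K(D):=\sum_{b\in D}2^{|b|}\le k^\gamma. \tag{2}$$

*Proof.* All characters together span the functions on $S$, so the kept ones are a basis and $|D|=k$.

Suppose $b\notin D$ and $j\notin b$. Multiply the relation for $\chi_b$ by $\chi_{\{j\}}$. This expresses $\chi_{b\cup\{j\}}$ through characters $\chi_{b'\oplus\{j\}}$ with $b'<b$. Each such set precedes $b\cup\{j\}$, so $b\cup\{j\}\notin D$. Hence $D$ is down-closed.

We prove Eq. (2) for every down-closed family by induction on $n$, the case $n=0$ being trivial. Let $D_0$ consist of the members that omit qubit $n$, and $D_1$ of the other members with $n$ removed. Both are down-closed and $D_1\subseteq D_0$, so their sizes satisfy $k_1\le k_0$. Then

$$K(D)=K(D_0)+2K(D_1)\le k_0^\gamma+2k_1^\gamma\le(k_0+k_1)^\gamma .$$

The last step holds because $(r+1)^\gamma-r^\gamma$ is increasing and equals 2 at $r=1$. ∎

A set with largest element $j$ can be kept only if its part below $j$ was kept. Finding $D$ therefore takes at most $nk$ independence tests on vectors of length $k$.

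Let $b_*$ be the last member of $D$. The protocol has four steps:

1. Measure the diagonal and select $S$.
2. Compute $D$.
3. Measure the settings $(b,c)$ with $b\in D$ and $c\subseteq b$, omitting $(b_*,\emptyset)$.
4. Solve the linear equations (1).

As in tQST, the whole list is fixed once the diagonal is known.

## IV. Results

### A. Exact reconstruction with Pauli settings

**Theorem 1.** *For every $n$ and every support $S$ of size $k$, the protocol determines any state supported on $S$. It uses at most $k^{\log_2 3}$ Pauli settings, including the diagonal. In particular, $\nu(S)\le k^\gamma-1$.*

*Proof.* The count is Eq. (2), with the diagonal replacing the omitted setting.

Let $\Delta$ be the difference of two states that give the same data. Its diagonal vanishes. Fix $a\neq\emptyset$ and put $g(x)=\Delta_{x,x\oplus a}$, which is supported on $T_a\subseteq S$. By Eq. (1), $\hat g(b)=0$ for all $b\in D$, except possibly for $b=b_*$ when $a\cap b_*=\emptyset$. If $a\cap b_*\ne\emptyset$, Lemma 1 gives $g=0$.

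Now let $a\cap b_*=\emptyset$. On $S$, every character before $b_*$ is a combination of kept characters before $b_*$. Therefore

$$\hat g(b)=0\quad\text{for all } b<b_*. \tag{3}$$

The function $g(x\oplus a)$ is also supported on $T_a$, and its coefficients are $\chi_b(a)\hat g(b)$. Since $\chi_{b_*}(a)=1$, they agree with those of $g$ on $D$. The two functions thus coincide, which gives

$$\hat g(b)=0\quad\text{whenever } |a\cap b| \text{ is odd}. \tag{4}$$

Let $j$ be the smallest element of $a$, and put $h=\chi_{\{j\}}g$, so that $\hat h(b)=\hat g(b\oplus\{j\})$. Take any $b\le b_*$. There are three cases.

- If $j\in b$, then $b\oplus\{j\}<b_*$ and Eq. (3) applies.
- If $b\cap a=\emptyset$, then Eq. (4) applies.
- Otherwise $b$ contains some $l\in a$ with $l>j$, and $l\notin b_*$. The highest position at which $b$ and $b_*$ differ then exceeds $j$. Hence $b\cup\{j\}<b_*$ and Eq. (3) applies.

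So $\hat h$ vanishes on $D$. It follows that $h=0$ and $g=0$. As $a$ was arbitrary, $\Delta=0$. ∎

### B. Optimality and general local bases

We now allow arbitrary single-qubit bases. Define

$$M(S)=\max_u\ \#\{(x,y)\in S\times S:\ x\ne y,\ x\cup y=u\}.$$

**Theorem 2.** *For every support, $\nu(S)\le M(S)$, and almost every choice of $M(S)$ settings suffices. If $S$ is down-closed, then*

$$\nu(S)=M(S).$$

*The lower bound also holds if each setting is chosen after seeing the statistics of the previous ones.*

Physically, a down-closed support is one that is preserved by amplitude damping. The use of generic directions follows the idea of Ref. [11] for overlapping tomography.

*Proof of the upper bound.* Measure qubit $j$ in the eigenbasis of

$$A_j=\begin{pmatrix}0&\bar\alpha_j\\ \alpha_j&\beta_j\end{pmatrix},\qquad \alpha_j\in\mathbb C,\ \beta_j\in\mathbb R.$$

Every qubit basis arises in this way. One setting gives the expectation of $A_u=\bigotimes_{j\in u}A_j$ for every set $u$.

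Let $\Delta\neq0$ be supported on $S\times S$ and have zero diagonal. Choose $u$ of largest size among the unions $x\cup y$ with $\Delta_{xy}\ne0$. Since $\langle0|A_j|0\rangle=0$, an entry $\Delta_{xy}$ contributes to $\operatorname{Tr}(\Delta A_u)$ only if $x\cup y\supseteq u$. By the choice of $u$,

$$\operatorname{Tr}(\Delta A_u)=\sum_{x\cup y=u}\Delta_{xy}\prod_{j\in y\setminus x}\alpha_j\prod_{j\in x\setminus y}\bar\alpha_j\prod_{j\in x\cap y}\beta_j. \tag{5}$$

The pairs $x\neq y$ in this sum give $r\le M(S)$ distinct monomials, which are linearly independent functions of $(\alpha,\beta)$. Their $r\times r$ evaluation determinant is therefore nonzero at some $r$ points. Being a polynomial in the real parameters, it is nonzero almost everywhere.

There are finitely many sets $u$, so almost every list of $M(S)$ settings makes all these determinants nonzero. For such a list, Eq. (5) cannot vanish in every setting, and $\Delta$ is detected.

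*Proof of the lower bound.* Let $u$ attain the maximum in $M(S)$. For each pair counted there, define $E_{xy}$ as the tensor product of

- $|1\rangle\langle0|$ on each qubit of $x\setminus y$,
- $|0\rangle\langle1|$ on each qubit of $y\setminus x$,
- $Z$ on each qubit of $x\cap y$,
- $|0\rangle\langle0|$ on each qubit outside $u$.

Down-closure ensures that $E_{xy}$ is supported on $S\times S$. These operators are mutually orthogonal, have zero diagonal, and satisfy $E_{yx}=E_{xy}^\dagger$. Their Hermitian combinations therefore form a real space of dimension $M(S)$.

Each element of this space has the form $\Delta=F\otimes|0\cdots0\rangle\langle0\cdots0|$, where $F$ acts on $u$ and has zero partial trace over each qubit of $u$. Consider a setting with Bloch vectors $\mathbf n_j$, and expand its outcome projectors $\bigotimes_j(I\pm\mathbf n_j\cdot\boldsymbol\sigma)/2$. Every term with an identity on a qubit of $u$ has zero overlap with $\Delta$. The overlap of $\Delta$ with each outcome is thus a fixed multiple of the single real number

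$$\operatorname{Tr}\Big(F\bigotimes_{j\in u}\mathbf n_j\cdot\boldsymbol\sigma\Big).$$

Each setting therefore imposes at most one real linear condition. With fewer than $M(S)$ settings, some $\Delta\neq0$ goes undetected.

Let $P$ be the projector onto the span of $S$. For small $\epsilon$, both $P/k$ and $P/k+\epsilon\Delta$ are states, and they give identical data. For an adaptive protocol, apply this argument to the settings it selects on $P/k$. It then selects the same settings on both states. ∎

If $S$ consists of all subsets of $m$ qubits, then $M(S)=3^m-1$. For general $k$, take a down-closed set of size $k$ that contains such a cube with $m=\lfloor\log_2k\rfloor$. Combining Theorems 1 and 2 gives our main result.

**Corollary.** *For every $n$ and $1\le k\le2^n$,*

$$\tfrac13\,k^{\log_23}<\max_{|S|=k}\big[\nu(S)+1\big]\le k^{\log_23}. \tag{6}$$

*The upper bound is an equality when $k$ is a power of two.*

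The lower bound also shows that a large overlap with each coherence is not enough to separate the coherences. As $t\to0$, the rule of Ref. [6] selects at most $2^{n+1}$ qubit settings. For $n\ge2$ this is fewer than $3^n$, so that list cannot determine all mixed states.

### C. Application to entangled states

*Few excitations.* The strings with at most $w$ excitations form a down-closed set, so Theorem 2 gives the exact optimum. Counting pairs gives $\nu=2$, $12$ and $50$ for $w=1$, $2$ and $3$, provided $n>w$.

In general, $\nu\le(1+\sqrt2)^{2w}$ for every $n$. To see this, put $s=\sqrt2-1$. The sum of $s^{|x|+|y|}$ over all pairs with union $u$ is $(2s+s^2)^{|u|}=1$, and each pair counted in $M(S)$ contributes at least $s^{2w}$. By comparison, measuring all $2w$-body marginals takes $9^w$ settings [11].

For $w=1$, which includes the W state, the two settings can be given explicitly. The first measures $X$ on all qubits. The second measures $\cos\theta_jX+\sin\theta_jY$ on qubit $j$, with $\theta_j=\pi j/(n+1)$. Their one- and two-body correlators give two independent quadratures of each coherence.

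*Steane code.* The logical state $|\bar0\rangle$ is supported on the $[7,3,4]$ simplex code. Each union of two distinct nonzero words has six elements and comes from exactly one two-dimensional subcode. It is therefore produced by six ordered pairs, and $M(S)=6$. Seven settings in total determine any state on this support, against the 15 reported in Ref. [6].

*GHZ state with bit flips.* Let $S$ contain $0^n$, $1^n$ and their single-bit flips, with $n\ge3$. Its projection onto the first $j\ge3$ qubits has $2j+2$ points. Hence $D$ contains all subsets of $\{1,2,3\}$, together with one singleton and one pair for each $j>3$. This gives $K(D)=6n+9$.

Linear growth is unavoidable here. The $2n+2$ operators $|x\rangle\langle x\oplus1^n|$ with $x\in S$ have zero partial trace on every qubit. The lower-bound argument above then gives $\nu(S)\ge2n+2$.

| Support | Two settings per flip set | This work |
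|---|---|---|
| At most one excitation | $n(n+1)$ | $2$, optimal |
| At most two excitations | $\Theta(n^4)$ | $12$, optimal |
| Steane logical state | $14$ | at most $6$ |
| GHZ with single flips | $\Theta(n^2)$ | $6n+8$, Pauli only |

**Table I.** Settings used after the diagonal to reconstruct the full block. The middle column applies the rule of Ref. [6] before pruning.

### D. Finite statistics and discarded populations

We now let $\rho$ be arbitrary, so that $\eta$ may be positive. The value of $\eta$ can be estimated from additional diagonal measurements.

Measure all $K(D)$ settings, including $(b_*,\emptyset)$, with $N$ shots each. Let $\tilde m(a,b)$ be the resulting sample means. Define the matrix $C$ and its norm $\Gamma$ by

$$\sum_{b\in D}C_{xb}\chi_b(y)=\delta_{xy}\quad(x,y\in S),\qquad \Gamma^2=\sum_{x,b}C_{xb}^2 .$$

The number $\Gamma$ depends only on $S$, so it is known before the coherences are measured. For $x,y\in S$, take

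$$\tilde\rho_{xy}=\sum_{b\in D}C_{xb}\,\tilde m(x\oplus y,b),$$

and set all other entries to zero.

**Theorem 3.** *For every state $\rho$,*

$$\mathbb E\|\tilde\rho-\rho\|_1\le2\sqrt\eta+k\Gamma\sqrt{1/N+k\eta}. \tag{7}$$

*Proof.* Fix $x,y\in S$ and put $a=x\oplus y$. Different sets $b$ use different settings, and each shot has modulus one. The variance of $\tilde\rho_{xy}$ is therefore at most $\sum_bC_{xb}^2/N$.

By Eq. (1), the bias is $\sum_bC_{xb}e_b$, where $e_b=\sum_{v\notin S}\chi_b(v)\rho_{v,v\oplus a}$. Positivity and the Cauchy–Schwarz inequality give $|e_b|\le\sqrt\eta$. The squared bias is thus at most $k\eta\sum_bC_{xb}^2$.

Summing over $x$ and $y$ gives

$$\mathbb E\|\tilde\rho-P\rho P\|_2^2\le k\Gamma^2(1/N+k\eta).$$

On the block, $\|\cdot\|_1\le\sqrt k\,\|\cdot\|_2$. Finally, $\|\rho-P\rho P\|_1\le2\|(I-P)\rho\|_1\le2\sqrt\eta$. ∎

Replacing $\tilde\rho$ by the nearest density matrix in trace norm at most doubles the error.

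The support of a stabilizer state is an affine subspace. On such a set the kept characters are orthogonal, so $\Gamma=1$. For $\eta=0$, about $k^{2+\gamma}/\epsilon^2$ copies then give expected error $\epsilon$, independently of $n$.

For down-closed $S$ we have $\Gamma\le k$. Indeed, $\prod_{j\in b}(1-\chi_{\{j\}})$ vanishes on $S$ when $b\notin S$, so $D=S$. By inclusion–exclusion, the indicator of $x$ on $S$ is

$$\sum_{y\in S,\ y\supseteq x}(-1)^{|y\setminus x|}\prod_{j\in y}\frac{1-\chi_{\{j\}}}2 .$$

This writes $C$ as a sum of $k$ matrices, one for each $y$. Each has $4^{|y|}$ nonzero entries of modulus $2^{-|y|}$, and hence Frobenius norm one.

We do not prove a polynomial bound on $\Gamma$ for arbitrary supports. However, a somewhat longer list controls the error uniformly and is still subquadratic.

**Theorem 4.** *For every support of size $k\ge2$, there are $O(k^{1.87})$ Pauli settings and a linear estimator such that, with $N$ shots per setting,*

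$$\mathbb E\|\tilde\rho-\rho\|_1\le k^{O(\log k)}\big(N^{-1/2}+\sqrt\eta\big)$$

*for every state $\rho$. The implied constants are absolute.*

The proof is given in the Supplementary Material.

## V. Conclusions and outlook

We have determined the worst-case number of local settings needed for threshold tomography of a state with $k$ nonzero populations. It is $\Theta(k^{\log_23})$, in place of the quadratic count of element-by-element protocols, and it is exactly $k^{\log_23}$ at powers of two. The upper bound uses only single-qubit Pauli measurements chosen from the diagonal, which the circuit of Ref. [4] already provides. For down-closed supports we obtained the exact optimum over all local bases.

These results minimize settings. The total acquisition time also depends on the number of shots per setting, and Eq. (7) allows the discarded population to be amplified. The main open question is whether $O(k^{\log_23})$ settings can be combined with polynomially many copies for every support. An extension to qudits would also be of interest for experiments such as Ref. [5].

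## Supplementary Material: Proof of Theorem 4

Put $L=k^{(\log_26)/3}<k^{0.862}$. For each flip set $a$, we show that the measured quantities control every function $g(x)=\Delta_{x,x\oplus a}$ supported on $T_a$. We treat small and large sets $T_a$ separately.

**Flip sets with $|T_a|\le L$.** We first find a large Fourier coefficient of low degree. The argument adapts the partial identification method of Wigderson and Yehudayoff [12], and Ref. [9] uses a related estimate.

Let $g\ne0$. Consider chains $T_a=U_0\supset U_1\supset\dots\supset U_d\neq\emptyset$ in which each step fixes one bit and keeps at most half of the points. Necessarily $d\le\log_2L$. Choose a chain and a point $x\in U_d$ that maximize $(2L)^d|g(x)|$.

Any other $y\in U_d$ differs from $x$ in some bit. One of the two values of this bit selects at most half of $U_d$. By maximality it cannot be the value at $x$. It is therefore the value at $y$, and maximality gives $|g(y)|\le|g(x)|/(2L)$. Consequently,

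$$\Big|\sum_{y\in U_d}g(y)\Big|\ge\tfrac12|g(x)|\ge\tfrac12(2L)^{-\log_2L}\|g\|_\infty .$$

The sum is an average of terms $\pm\hat g(b)$, with $b$ ranging over the subsets of the $d$ fixed bits. So some $b$ with $|b|\le\log_2L$ has $|\hat g(b)|$ at least this large.

Now restrict to $S$ all characters with $|b|\le\log_2L$. Among them choose a basis $B$ of their span that has maximal volume. Then $|B|\le k$. By Cramer's rule, each of these characters has coefficients of modulus at most one in $B$. Hence

$$\max_{b\in B}|\hat g(b)|\ge\frac{\|g\|_\infty}{2k(2L)^{\log_2L}}. \tag{8}$$

The family $B$ does not depend on $a$. The settings $(b,c)$ with $b\in B$ and $c\subseteq b$ number at most $kL$, and they give all these coefficients.

**Flip sets with $|T_a|>L$.** There are at most $k^2/L$ of these, because $\sum_a|T_a|=k^2$. Partition $T_a$ into groups according to the bits outside $a$. Let $f(a)$ be the size of the largest group.

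For $c\subseteq a$, measure $Y$ on $c$, $X$ on $a\setminus c$, and $Z$ outside $a$. The $Z$ outcomes separate the groups. For every group $G$, this setting therefore gives $\sum_{x\in G}\chi_c(x)g(x)$ as the mean of a variable of modulus at most one.

Draw $r=\lceil8f(a)\ln(2k)\rceil$ sets $c\subseteq a$ independently and uniformly. The vectors $v_c=(\chi_c(x))_{x\in G}$ satisfy $\mathbb E\,v_cv_c^T=I$ and $\|v_c\|^2=|G|$. For such vectors, the matrix Chernoff bound [13] states that

$$\Pr\Big[\lambda_{\min}\Big(\frac1r\sum_cv_cv_c^T\Big)\le\frac12\Big]\le|G|\,e^{-r/(8|G|)} .$$

These probabilities sum to at most $1/2$ over the groups. Some choice of the $r$ sets therefore satisfies

$$\max_{c,G}\Big|\sum_{x\in G}\chi_c(x)g(x)\Big|\ge\frac{\|g\|_\infty}{\sqrt2}. \tag{9}$$

To count the settings, we use a theorem of Kane and Tao [14]. For $S\subseteq\{0,1\}^n$, the equation $x_1+x_2=x_3+x_4$ in $\mathbb Z^n$ has at most $|S|^{\log_26}$ solutions in $S$. In our notation this bound equals $L^3$.

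Two points $x,x'$ in the same group satisfy $x+(x\oplus a)=x'+(x'\oplus a)$. Distinct triples $(a,x,x')$ give distinct solutions, so $\sum_af(a)^2\le L^3$. By the Cauchy–Schwarz inequality,

$$\sum_{a:\,|T_a|>L}f(a)\le\sqrt{(k^2/L)\,L^3}=kL .$$

The two cases together use $O(kL\log k)=O(k^{1.87})$ settings.

**Error bound.** By the duality between the $\ell_\infty$ and $\ell_1$ norms, Eqs. (8) and (9) express each entry of $P\rho P$ as

$$\sum_i\lambda_i\operatorname{Tr}(P\rho P\,O_i),\qquad \sum_i|\lambda_i|\le k^{O(\log k)} .$$

Here each $O_i$ is a measured operator of norm at most one. Estimate the entry by replacing each trace with the sample mean of $O_i$ in the state $\rho$. Each replacement has expected error at most $N^{-1/2}+2\sqrt\eta$. Summing over the $k^2$ entries and adding $\|\rho-P\rho P\|_1\le2\sqrt\eta$ proves the theorem. ∎

## References

[1] D. F. V. James, P. G. Kwiat, W. J. Munro, and A. G. White, Phys. Rev. A **64**, 052312 (2001).

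[2] D. Gross, Y.-K. Liu, S. T. Flammia, S. Becker, and J. Eisert, Phys. Rev. Lett. **105**, 150401 (2010).

[3] D. Binosi, G. Garberoglio, D. Maragnano, M. Dapor, and M. Liscidini, APL Quantum **1**, 036112 (2024).

[4] E. Caruccio *et al.*, *Experimental verification of Threshold Quantum State Tomography on a fully-reconfigurable photonic integrated circuit*, arXiv:2504.05079.

[5] H. H. Nguyen *et al.*, *Opportunistic full reconstruction of 100-dimensional frequency-bin quantum states*, arXiv:2610.03496.

[6] G. Garberoglio, M. Dapor, D. Maragnano, M. Liscidini, and D. Binosi, *Enhanced Compressive Threshold Quantum State Tomography for Qudit Systems*, arXiv:2502.10031.

[7] A. Patel, A. Gaikwad, T. Huang, A. F. Kockum, and T. Abad, *Selective and efficient quantum state tomography for multi-qubit systems*, arXiv:2503.20979.

[8] A. Sen, *Learning Sparse Quantum States*, arXiv:2609.12219.

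[9] S. Lee, L. Jiang, and K. Sharma, *Learning sparse quantum states from single-qubit measurements*, arXiv:2609.35648.

[10] R. P. Anstee, L. Rónyai, and A. Sali, *Shattering news*, Graphs Combin. **18**, 59 (2002).

[11] K. Hansenne *et al.*, *Optimal Overlapping Tomography*, arXiv:2408.05730.

[12] A. Wigderson and A. Yehudayoff, *Population recovery and partial identification*, Mach. Learn. **102**, 29 (2016).

[13] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[14] D. Kane and T. Tao, *A bound on partitioning clusters*, arXiv:1702.00912.
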